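\documentclass{article}

\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Permanental dominance for nilpotent groups\\ and groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove Lieb's permanental dominance conjecture for every character of every nilpotent permutation group and of every permutation group of odd order, in all degrees. In fact, if $G\le\Sym_n$ is the direct product of a 2--group and a group of odd order, and $A$ is positive semi-definite Hermitian, then even the absolute values of the diagonal products of $A$ indexed by $G$ add up to at most $\per A$. We determine the cases of equality. It follows that Soules's permanent-on-top inequality, which is false for the symmetric group, holds on each of these subgroups. Lieb's conjecture for arbitrary groups is not settled here.
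\end{abstract}

\section{Introduction}

For a matrix $A=(a_{ij})\in M_n(\C)$ and a permutation $g$ of $[n]=\{1,\dots,n\}$, put $a_g=\prod_i a_{i,g(i)}$. Lieb [L] conjectured in 1966 that
\begin{equation}\label{PDC}
\frac1{\chi(1)}\sum_{g\in G}\chi(g)a_g\le\per A
\end{equation}
whenever $A$ is positive semi-definite Hermitian (p.s.d.H.), $G$ is a subgroup of the symmetric group $\Sym_n$, and $\chi$ is a character of $G$. See Wanless [W] for a survey.

For the trivial character of a Young subgroup, \eqref{PDC} is Lieb's block inequality. Frenkel [F] extended that inequality to the $\alpha$--permanent when $\alpha$ is a nonnegative integer or $\alpha\ge n-1$. Br\"and\'en [Br] showed that for non-integer $\alpha>0$ even nonnegativity of the $\alpha$--permanent fails for large $n$. Here we keep the permanent and vary the group.

Most work on \eqref{PDC} concerns $G=\Sym_n$. That case is known for $n\le13$ and for several infinite families of characters by Pate [P], and for $n\le15$ by Li [Li]. For arbitrary subgroups, \eqref{PDC} is known for $n\le3$ by Bapat and Sunder [BS] and for $n=4$ by Zeng [Ze]. For regular groups it follows at once from the inequality \eqref{GP} of Grone and Pierce. For the trivial character, some wreath products of symmetric groups are treated by Lieb [L] and Tubbenhauer [T].

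For any set $X\subseteq\Sym_n$, we write
$$D_X(A)=\sum_{g\in X}|a_g|.$$
Our main result, Theorem~\ref{main}, is that
\begin{equation}\label{abs}
D_G(A)\le\per A
\end{equation}
for all p.s.d.H.\ matrices $A$ if $G$ is the direct product of a 2--group and a group of odd order. This covers all nilpotent groups and all groups of odd order, and it implies \eqref{PDC} for all their characters. Some hypothesis on $G$ is necessary. The smallest group not covered is $\Sym_3$, and for the $3\times3$ matrix with diagonal entries $1$ and all other entries $-1/2$ we have $D_{\Sym_3}(A)=2$ but $\per A=3/2$.

The proof embeds a transitive group in an iterated wreath product and estimates the cosets added at each level. Only the transpositions at the lowest level can produce equality. Each further level uses up at most a certain fraction of the remaining gap, and these fractions add up to less than $1$.

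\section{Lower bounds for the permanent}

Until Theorem~\ref{main}, $A$ is a \emph{correlation matrix}, that is, a p.s.d.H.\ $n\times n$ matrix with unit diagonal. Thus $|a_{ij}|\le1$. We put
$$r_i=\sum_{j=1}^n|a_{ij}|^2\ge1.$$
If $A$ is partitioned as
\begin{equation}\label{bl}
A=\begin{pmatrix}A'&B\\B^*&A''\end{pmatrix},
\end{equation}
then Lieb's inequality [L, Mi] says that
\begin{equation}\label{Lieb}
\per A\ge\per A'\cdot\per A'',
\end{equation}
with equality only if $B=0$. In particular, $\per A\ge1$. Grone and Pierce [GP] proved that
\begin{equation}\label{GP}
\per A\ge\frac1n\sum_{i=1}^nr_i.
\end{equation}

We shall use three elementary inequalities. If $x_i\ge0$, then
\begin{equation}\label{gm}
\prod_{i=1}^m(1+x_i)\ge\bigl(1+(x_1\cdots x_m)^{1/m}\bigr)^m.
\end{equation}
If $y,y'\in[0,1]$ and $w,w'\ge1$, then
\begin{equation}\label{mult}
\bigl(1+(w-1)y\bigr)\bigl(1+(w'-1)y'\bigr)\ge1+(ww'-1)yy'.
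\end{equation}
If $0\le\beta\le1$, $Z\ge U$ and $Z'\ge U'$, then
\begin{equation}\label{cheb}
\bigl(U+\beta(Z-U)\bigr)\bigl(U'+\beta(Z'-U')\bigr)\le UU'+\beta(ZZ'-UU'),
\end{equation}
the difference of the two sides being $\beta(1-\beta)(Z-U)(Z'-U')$.

The argument for the first lemma is not new. Gaussian lower bounds with the constant $e^{-1-\gamma}$ go back to Anari, Gurvits, Oveis Gharan and Saberi [AGOS]. The proof below is a simpler form of the one used by Zhang [Zh, Section 3] in his solution of Chollet's conjecture.

\begin{lemma}\label{gauss}
Let $F(r)=e^{-1-\gamma}(1+r)^{1+1/r}$, where $\gamma$ is Euler's constant. Then
$$\per A\ge\prod_{i=1}^nF(r_i).$$
\end{lemma}

\begin{proof}
Write $a_{ij}=v_i^*v_j$ with unit vectors $v_i\in\C^n$, and put $S=\sum v_iv_i^*$. Then $\tr S=n$ and $v_i^*Sv_i=r_i$. By Wick's formula, $\per A$ is the mean of $\prod|v_i^*z|^2$ under the standard complex Gaussian measure. Let $\nu$ be the centered complex Gaussian measure with covariance $I+S$. Its relative entropy with respect to the standard one is $\tr S-\log\det(I+S)$, and
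$$\int\log|v_i^*z|^2\,d\nu=\log(1+r_i)-\gamma.$$
Changing the measure to $\nu$ and using Jensen's inequality, we get
$$\log\per A\ge\sum_i\log(1+r_i)-(1+\gamma)n+\log\det(I+S).$$
Finally, by the Cauchy--Schwarz inequality,
\begin{align*}
\log\det(I+S)&=\sum_i\int_0^1v_i^*(I+tS)^{-1}v_i\,dt\\
&\ge\sum_i\int_0^1\frac{dt}{1+tr_i}=\sum_i\frac{\log(1+r_i)}{r_i}.
\end{align*}
\end{proof}

\begin{corollary}
Let $\varphi(s)=\min(s^{1/2},s^{1/3})$. Then
\begin{equation}\label{J2}
\per A\ge\left(\frac34\right)^n\prod_{i=1}^n\sqrt{r_i}
\end{equation}
and
\begin{equation}\label{J3}
\per A\ge\left(\frac94\right)^{n/3}\prod_{i=1}^n\varphi\left(\frac{r_i-1}2\right).
\end{equation}
\end{corollary}

\begin{proof}
The function $rF'(r)/F(r)=1-\log(1+r)/r$ is positive and increasing. Hence $F(r)/\sqrt r$ is smallest at the point $r_0>0$ where $\log(1+r_0)=r_0/2$. Since $\log3.5>1.25$, we have $r_0>2.5$. Therefore
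$$\log\frac{F(r_0)}{\sqrt{r_0}}=\frac{r_0-1-\log r_0}2-\gamma>\frac{1.5-\log2.5}2-\gamma>-0.286>\log\frac34.$$
This proves \eqref{J2}.

Put $r=1+2s$. The derivative of $\log F(r)$ with respect to $\log s$ is
$$\left(1-\frac1r\right)\left(1-\frac{\log(1+r)}r\right).$$
It is increasing, and its value $0.358\ldots$ at $s=1$ lies between $1/3$ and $1/2$. Hence $F(1+2s)\ge F(3)\varphi(s)$ for all $s\ge0$. As $F(3)^3=256e^{-3-3\gamma}=2.255\ldots>9/4$, we obtain \eqref{J3}.
\end{proof}

Next we estimate a single diagonal product. Put $w_1=1$, $w_3=5$, and $w_\ell=2^{\lceil \ell/2\rceil}$ for all other $\ell$. The \emph{weight} $w(g)$ of a permutation $g$ is the product of the numbers $w_\ell$ over its cycles, $\ell$ being the length of the cycle. If $g$ moves $s(g)$ points, then $w(g)\ge2^{s(g)/2}$.

\begin{lemma}\label{single}
For every $g\in\Sym_n$, we have $\per A\ge1+(w(g)-1)|a_g|$.
\end{lemma}

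\begin{proof}
By \eqref{Lieb} and \eqref{mult}, we may assume that $g$ is an $n$--cycle with $n\ge2$. Put $a=|a_g|^{1/n}$.

If $n$ is even, then the cycle has a perfect matching $M$ with $\prod_{ij\in M}|a_{ij}|^2\ge|a_g|$. We have $\per A\ge\prod_{ij\in M}(1+|a_{ij}|^2)$, and \eqref{mult} gives the claim.

For a $3\times3$ correlation matrix, put $\sigma=|a_{12}|^2+|a_{23}|^2+|a_{31}|^2$. Then
\begin{equation}\label{three}
\per A=1+\sigma+2\,\mathrm{Re}(a_{12}a_{23}a_{31})=\det A+2\sigma\ge2\sigma.
\end{equation}
If $n=3$, then $\sigma\ge3a^2$, so $\per A\ge\max(1+3a^2-2a^3,6a^2)$. The first expression is at least $1+4a^3$ for $a\le1/2$. The second is at least $1+4a^3$ for $1/2\le a\le1$, because $6a^2-1-4a^3=(2a-1)(1+2a-2a^2)$.

Let $n\ge5$ be odd. Take three consecutive points $i,j,k$ of the cycle and put $t=|a_{ij}a_{jk}|$. By \eqref{Lieb} and \eqref{three}, the permanent of the corresponding $3\times3$ principal submatrix is at least $\max(1+t,4t)\ge1+3t^2$. Split the rest of the cycle into consecutive pairs and apply \eqref{Lieb}. Taking the geometric mean over the $n$ rotations of this partition, we get from \eqref{gm} that
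$$\per A\ge(1+3a^4)(1+a^2)^{(n-3)/2}.$$
Now $(1+3a^4)(1+a^2)=1+a^2+3(a^4+a^6)\ge1+7a^5$, and \eqref{mult} finishes the proof.
\end{proof}

Bounds in terms of $\per A-1$ will not suffice for 2--groups, because \eqref{abs} is an identity for $\Sym_2$. We need one that keeps the $2\times2$ diagonal blocks intact.

\begin{lemma}\label{four}
Let $n=4$, and let the blocks in \eqref{bl} be $2\times2$. Put
$$U=\per A'\cdot\per A'',\qquad e=|b_{11}b_{22}|+|b_{12}b_{21}|.$$
Then $e^2\le U$ and $\per A\ge U+2e^2$.
\end{lemma}

\begin{proof}
Write $a_{ij}=v_i^T\bar v_j$, and put
$$p=v_1v_2^T+v_2v_1^T,\qquad q=v_3v_4^T+v_4v_3^T.$$
In the Frobenius norm, $\|p\|^2=2\per A'$ and $\|q\|^2=2\per A''$. Let $i'$ denote the partner of $i$ in $\{1,2\}$ or $\{3,4\}$. Then $p\bar q=\sum a_{ij}v_{i'}\bar v_{j'}^T$, where $i\in\{1,2\}$ and $j\in\{3,4\}$. Hence
$$\|p\bar q\|^2=\sum_{i,k\in\{1,2\}}\ \sum_{j,l\in\{3,4\}}a_{ij}a_{i'k'}a_{lk}a_{l'j'}.$$
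These are the terms of $\per A$ for the sixteen permutations that send exactly one element of $\{1,2\}$ into $\{3,4\}$. We obtain a special case of the expansion behind Lieb's inequality:
\begin{equation}\label{exp}
\per A=U+\|p\bar q\|^2+|\per B|^2.
\end{equation}

Let $V=(v_1\ v_2)$, $W=(v_3\ v_4)$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $p\bar q=VJBJ\,\overline W^T$ and $\overline W^TV=B^T$. So $p\bar q$ has the same nonzero eigenvalues as
$$JBJB^T=\begin{pmatrix}\per B&2b_{21}b_{22}\\2b_{11}b_{12}&\per B\end{pmatrix}.$$
The eigenvalues of this matrix are $(x\pm y)^2$, where $x^2=b_{11}b_{22}$ and $y^2=b_{12}b_{21}$. The sum of their moduli is $2|x|^2+2|y|^2=2e$. This is at most the trace norm of $p\bar q$, so $2e\le\|p\|\,\|q\|=2\sqrt U$. By Schur's inequality, $\|p\bar q\|^2$ is at least the sum of their squared moduli, which is at least $2e^2$. Now use \eqref{exp}.
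\end{proof}

\section{Sums over cosets}

A \emph{base} of a permutation group is a set of points whose pointwise stabilizer is trivial. We write $H\wr K$ for the wreath product in which copies of $H$ act within the blocks and $K$ permutes the blocks. The standard facts on permutation groups that we use can be found in [DM].

\begin{lemma}\label{base}
If $N\le\Sym_n$ has $q$ pairwise disjoint bases, then for every $B\in M_n(\C)$,
$$D_N(B)\le\prod_{i=1}^n\Bigl(\sum_{j=1}^n|b_{ij}|^q\Bigr)^{1/q}.$$
\end{lemma}

\begin{proof}
Enlarge the bases to a partition $\Delta_1,\dots,\Delta_q$ of $[n]$. By H\"older's inequality,
$$D_N(B)^q\le\prod_{l=1}^q\ \sum_{h\in N}\ \prod_{i\in\Delta_l}|b_{i,h(i)}|^q.$$
An element of $N$ is determined by its restriction to $\Delta_l$. Hence the $l$--th factor is at most $\prod_{i\in\Delta_l}\sum_j|b_{ij}|^q$.
\end{proof}

\begin{lemma}\label{oddcoset}
Let $[n]$ be partitioned into blocks. Let $N\le\Sym_n$ preserve each block and have three pairwise disjoint bases. Let $g\in\Sym_n$ normalize $N$ and permute the blocks in cycles that all have length at least $3$. Then
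$$D_{gN}(A)\le2\left(\frac49\right)^{n/3}(\per A-1).$$
\end{lemma}

\begin{proof}
For $i$ in the block $\Lambda$, put $s_i^\pm=\sum_{j\in g^{\pm1}\Lambda}|a_{ij}|^2$. The blocks $\Lambda$, $g\Lambda$ and $g^{-1}\Lambda$ are distinct, so $s_i^++s_i^-\le r_i-1$. Since $|a_{ij}|\le1$, we have
$$\Bigl(\sum_{j\in g^{\pm1}\Lambda}|a_{ij}|^3\Bigr)^{1/3}\le\varphi(s_i^\pm).$$
Apply Lemma~\ref{base} to the matrix with $b_{ij}=a_{i,g(j)}$ when $i$ and $j$ lie in the same block, and $b_{ij}=0$ otherwise. This gives $D_{gN}(A)\le\prod\varphi(s_i^+)$. Since $|a_{h^{-1}}|=|a_h|$ and $(gN)^{-1}=g^{-1}N$, we also have $D_{gN}(A)\le\prod\varphi(s_i^-)$. The function $\varphi$ is concave and increasing, so the geometric mean of the two bounds yields
\begin{equation}\label{phi}
D_{gN}(A)\le\prod_{i=1}^n\varphi\left(\frac{r_i-1}2\right).
\end{equation}

If $\per A\ge2$, then $\per A\le2(\per A-1)$, and the claim follows from \eqref{J3}. If $\per A\le2$, we use $\varphi(s)\le\sqrt s$, the inequality of arithmetic and geometric means, and \eqref{GP}. They bound the right hand side of \eqref{phi} by
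$$\left(\frac{\per A-1}2\right)^{n/2}\le2^{-n/2}(\per A-1).$$
This suffices because $2^{-1/2}<(4/9)^{1/3}$.
\end{proof}

We turn to cosets that interchange two blocks. Let $P_0$ be trivial and $P_t=P_{t-1}\wr\Sym_2$, acting on $[2^t]$ with the two halves as blocks. This is a Sylow 2--subgroup of $\Sym_{2^t}$, of order $2^{2^t-1}$. For $t\ge1$ we also have $P_t=\Sym_2\wr P_{t-1}$, with the \emph{pairs} $\{2b-1,2b\}$ as blocks. In particular, the odd points and the even points form two disjoint bases of $P_t$. For even $n$, put
$$U(A)=\prod_{b=1}^{n/2}\left(1+|a_{2b-1,2b}|^2\right).$$
By \eqref{Lieb}, $U(A)\le\per A$.

\begin{lemma}\label{evencoset}
Let $n=2^t=4m$ with $t\ge3$, and let the blocks in \eqref{bl} be $2m\times2m$. Put $\rho=\sqrt{64/243}$. Then
$$D_{P_{t-1}}(B)^2\le\frac43\,\rho^m\bigl(\per A-U(A)\bigr).$$
\end{lemma}

\begin{proof}
Write $E=D_{P_{t-1}}(B)$ and $U=U(A)$. Cut $B$ into $2\times2$ blocks $B_{bc}$, where $b,c\in[m]$, and put $e_{bc}=D_{\Sym_2}(B_{bc})$. Then
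$$E=\sum_{\pi\in P_{t-2}}x_\pi,\qquad x_\pi=\prod_{b=1}^me_{b,\pi(b)}.$$
Let $x$ be the largest of these $2^{m-1}$ terms. We may assume that $x>0$. Take $\pi$ with $x_\pi=x$, and join the $b$--th pair of the first half to the $\pi(b)$--th pair of the second half. Apply \eqref{Lieb} to this partition of $[n]$ into quadruples, and Lemma~\ref{four} to each quadruple. Using \eqref{gm} for the second inequality, we get
\begin{equation}\label{quad}
\per A\ge3^mx^2,\qquad\per A\ge U(1+2y)^m,
\end{equation}
where $y=(x^2/U)^{1/m}$.

Suppose first that $\per A\le4U$. Then $2y\le4^{1/m}-1$. We have $E^2\le4^{m-1}Uy^m$, and $y^m/((1+2y)^m-1)$ is increasing in $y$. Hence
$$\frac{E^2}{\per A-U}\le\frac{4^{m-1}y^m}{(1+2y)^m-1}\le\frac1{12}\bigl(2(4^{1/m}-1)\bigr)^m.$$
It remains to check that $(2(4^{1/m}-1))^m\le16\rho^m$. For $m=2$ the two sides are $4$ and $4.21\ldots$, and for $m=4$ they are $0.47\ldots$ and $1.10\ldots$. For $m\ge8$ we have $2(4^{1/m}-1)<0.38<\rho$.

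Suppose now that $\per A\ge4U$. Then $\per A\le\frac43(\per A-U)$, so it is enough to prove that $E^2\le\rho^m\per A$. Put $u_i=r_i^{-1/2}$, and let a tilde denote the quantities formed from the matrix $(a_{ij}\sqrt{u_iu_j})$. Thus
\begin{equation}\label{scale}
x_\pi=\tilde x_\pi\prod_{i=1}^nr_i^{1/4}.
\end{equation}
The matrix $C=(|a_{ij}|^2)$ is positive semi-definite by the Schur product theorem. Let $u'$ arise from the vector $u$ by changing the sign of its second half. Then
$$4\|\tilde B\|^2=u^TCu-u'^TCu'\le u^TCu\le\sum_{i,j}|a_{ij}|^2\,\frac{u_i^2+u_j^2}2=n.$$
Since $\tilde e_{bc}\le\|\tilde B_{bc}\|^2/2$, it follows that $\sum_{b,c}\tilde e_{bc}\le m/2$. Lemma~\ref{base}, applied to $P_{t-2}$ with $q=2$ and the matrix $(\sqrt{\tilde e_{bc}})$, now gives
$$\sum_\pi\sqrt{\tilde x_\pi}\le\prod_{b=1}^m\Bigl(\sum_{c=1}^m\tilde e_{bc}\Bigr)^{1/2}\le2^{-m/2}.$$
By \eqref{scale} and \eqref{J2},
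$$\Bigl(\sum_\pi\sqrt{x_\pi}\Bigr)^4\le4^{-m}\prod_{i=1}^n\sqrt{r_i}\le\left(\frac{64}{81}\right)^m\per A.$$
Finally, $E\le\sqrt x\sum_\pi\sqrt{x_\pi}$. With the first inequality in \eqref{quad}, this yields $E^4\le(64/243)^m(\per A)^2$, as required.
\end{proof}

\section{Inequalities for permutation groups}

We treat transitive groups first, beginning with the groups $P_t$.

\begin{proposition}\label{two}
There is a constant $\beta<1$ such that for all $t\ge1$ and $n=2^t$,
$$D_{P_t}(A)\le U(A)+\beta\bigl(\per A-U(A)\bigr).$$
\end{proposition}

\begin{proof}
Put $\beta_1=0$, $\beta_2=1/2$, and $\beta_t=\beta_{t-1}+\frac43\rho^{2^{t-2}}$ for $t\ge3$. Then
$$\beta_t\le\frac12+\frac43\cdot\frac{\rho^2}{1-\rho^2}=\frac12+\frac{256}{537}<1.$$
We prove the inequality with $\beta_t$ in place of $\beta$, by induction on $t$. For $t=1$ it is an identity. For $t\ge2$, split $A$ into halves as in \eqref{bl}. Then
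$$D_{P_t}(A)=D_{P_{t-1}}(A')\,D_{P_{t-1}}(A'')+D_{P_{t-1}}(B)^2.$$
By the induction hypothesis, \eqref{cheb} and \eqref{Lieb}, the first term is at most $U(A)+\beta_{t-1}(\per A-U(A))$. The second is at most $(\beta_t-\beta_{t-1})(\per A-U(A))$, by Lemma~\ref{four} if $t=2$ and by Lemma~\ref{evencoset} if $t\ge3$.
\end{proof}

For groups of odd order we need some information on the primitive ones.

\begin{lemma}\label{prim}
Let $K$ be a primitive group of odd order and degree $m>1$. Then $K$ has three pairwise disjoint bases, and
\begin{equation}\label{order}
|K|\le\frac37(2^m-1),\qquad\sum_{1\ne\pi\in K}\left(\frac49\right)^{s(\pi)-3}\le2.
\end{equation}
Moreover,
\begin{equation}\label{weights}
\sum_{1\ne\pi\in K}\frac1{w(\pi)-1}\le
\begin{cases}1/2&\text{if }m=3,\\4/7&\text{if }m=5,\\59/60&\text{if }m\ge7.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Groups of odd order are solvable [FT]. Hence $m=p^d$ for an odd prime $p$, and $K=\mathbb F_p^d\rtimes K_0$ acts on $\mathbb F_p^d$ by affine maps, where $K_0\le GL_d(p)$ is irreducible of odd order. The fixed points of an element $\pi\ne1$, if it has any, form a proper affine subspace. So $s(\pi)\ge m-m/p$.

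If $m=3$ or $5$, then $K_0=1$ and every point is a base. If $m\ge7$ is prime, then any two points form a base. If $d\ge2$, let $\Delta$ consist of $0$ and the standard basis vectors, and let $z=(1,\dots,1)$. Then $\Delta$, $\Delta+z$ and $\Delta+2z$ are pairwise disjoint bases.

The degree $m=9$ does not occur, since $K_0$ would be a 3--group and hence reducible. In the other degrees we have the following bounds for $\pi\ne1$.
$$\begin{array}{c|c|c|c}
m&|K|\le&s(\pi)\ge&w(\pi)\ge\\\hline
3&3&3&5\\
5&5&5&8\\
7&21&6&16\\
11&55&10&64\\
13&39&12&64\\
\text{prime }\ge17&m(m-1)/2&m-1&2^{(m-1)/2}\\
25&375&20&2^{10}\\
27&1053&18&2^{12}\\
49&3087&42&2^{21}\\
81&2^{22}&54&2^{27}\\
\text{non-prime }\ge121&2^{m/3-1}&2m/3&2^{m/3}
\end{array}$$
Most entries follow from $w(\pi)\ge2^{s(\pi)/2}$ and the fact that $|K_0|$ divides the odd part of $|GL_d(p)|$. The rest are justified as follows.

For $m=3$ and $5$, every $\pi\ne1$ is an $m$--cycle. For $m=7$ there are six 7--cycles, of weight $16$, and at most fourteen products of two 3--cycles, of weight $25$. For $m=11$, every $\pi\ne1$ is an 11--cycle or a product of two 5--cycles.

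For $m=27$, the order of $K_0$ divides $3^3\cdot13$, and $K_0$ has no nontrivial normal 3--subgroup. Its Fitting subgroup therefore has order $13$. As that subgroup contains its own centralizer, $|K_0|\le39$. An element with $0<s(\pi)<24$ fixes a plane pointwise. Having odd order, it is a transvection of order $3$, so its weight is $5^6>2^{12}$.

In the last row we used $|K|\le m^{1+d}\le m^{1+\log_3m}\le2^{m/3-1}$, which holds for $m\ge121$.

Now \eqref{order} and \eqref{weights} can be read off from the table, except for \eqref{weights} with $m=7$. There the sum is at most $6/15+14/24=59/60$.
\end{proof}

For a permutation group $H$, let $\beta(H)$ be the least $\beta\ge0$ such that
$$D_H(A)\le1+\beta(\per A-1)$$
for all correlation matrices $A$ of the appropriate size. It is finite by Lemma~\ref{single}.

\begin{proposition}\label{odd}
Let $G=P\times Q$ be a transitive permutation group, where $P$ is a 2--group, possibly trivial, and $Q\ne1$ has odd order. Then $\beta(G)<1$.
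\end{proposition}

\begin{proof}
The orders of $P$ and $Q$ are coprime, so a point stabilizer in $G$ is the product of its intersections with $P$ and $Q$. Hence $G$ acts coordinatewise on a product $\Omega_1\times\Omega_2$, with $P$ transitive and faithful on $\Omega_1$, and $Q$ transitive and faithful on $\Omega_2$. A maximal chain of block systems embeds $Q$ in $K_1\wr\dots\wr K_l$, where the $K_j$ are nontrivial primitive groups of odd order. Thus $G\le H_l$, where
$$H_1=P\times K_1,\qquad H_j=H_{j-1}\wr K_j,$$
and $H_1$ acts coordinatewise.

If $\Delta$ is a base of $K_1$, then $\Omega_1\times\Delta$ is a base of $H_1$. Copies of a base of $H_{j-1}$, one in each block, together form a base of $H_j$. By Lemma~\ref{prim}, every $H_j$ therefore has three pairwise disjoint bases. We also note that for $k\ge3$ and $K$ as in that lemma, \eqref{order} implies
\begin{equation}\label{level}
\sum_{1\ne\pi\in K}2\left(\frac49\right)^{ks(\pi)/3}\le4\left(\frac49\right)^k.
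\end{equation}

\emph{The lowest level.} Let $k=|\Omega_1|$, a power of $2$, and let $m$ be the degree of $K_1$. If $k=1$, then Lemma~\ref{single} shows that $\beta(H_1)$ is at most the right hand side of \eqref{weights}.

If $k=2$, write $P=\{1,\tau\}$. All cycles of $(\tau,\pi)$ have even length, so its weight is $2^m$. The weight of $(1,\pi)$ is $w(\pi)^2$, and $w(\pi)^2-1\ge6(w(\pi)-1)$ for $\pi\ne1$. Lemmas~\ref{single} and~\ref{prim} give $\beta(H_1)\le3/7+1/6<3/5$.

Let $k\ge4$. Call the sets $\Omega_1\times\{j\}$ blocks, and let $A_j$ be the corresponding principal submatrices of $A$. Omitting factors from $|a_g|$ cannot decrease it. Since $P$ is conjugate to a subgroup of some $P_t$, Proposition~\ref{two} and \eqref{Lieb} give
\begin{align*}
\sum_{1\ne p\in P}|a_{(p,1)}|&\le\min_j\bigl(D_P(A_j)-1\bigr)\\
&\le\min_j(\per A_j-1)\le\frac{\per A-1}m.
\end{align*}
For $\pi\ne1$, consider the coset $P\times\{\pi\}$, and omit the factors belonging to the blocks fixed by $\pi$. On the union of the other blocks we apply Lemma~\ref{oddcoset}, with $N=P$ acting on all of them simultaneously. This is allowed because there are at least three such blocks, and each is a base of $N$. Summing over $\pi$ by \eqref{level}, we get $\beta(H_1)\le1/3+4(4/9)^4<3/5$.

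In summary, if $n_1=km$ is the degree of $H_1$, then
\begin{equation}\label{bottom}
\beta(H_1)\le
\begin{cases}1/2&\text{if }n_1=3,\\3/5&\text{if }n_1=5\text{ or }6,\\59/60&\text{if }n_1\ge7.\end{cases}
\end{equation}

\emph{The higher levels.} Suppose that $H=H_{j-1}$ has degree $k$ and $\beta(H)\le1$. We claim that
\begin{equation}\label{step}
\beta(H_j)\le\beta(H)+4\left(\frac49\right)^k.
\end{equation}
Sort the elements of $H\wr K_j$ by the permutation $\pi\in K_j$ that they induce on the blocks. Let $A_b$ be the principal submatrix on the $b$--th block. By \eqref{cheb} and \eqref{Lieb}, the contribution of $\pi=1$ is
$$\prod_bD_H(A_b)\le1+\beta(H)(\per A-1).$$
For $\pi\ne1$, let $A_\pi$ be the principal submatrix on the union of the moved blocks. The contribution of $\pi$ factorizes. Each fixed block gives a factor $D_H(A_b)\le\per A_b$. The moved blocks give a sum over a coset of $H^{s(\pi)}$, to which Lemma~\ref{oddcoset} applies. By \eqref{Lieb}, the contribution is thus at most
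$$2\left(\frac49\right)^{ks(\pi)/3}(\per A_\pi-1)\prod_{\pi(b)=b}\per A_b\le2\left(\frac49\right)^{ks(\pi)/3}(\per A-1).$$
Now \eqref{level} proves \eqref{step}.

The degree of $H_j$ is at least $3^{j-1}n_1$. Hence the increments in \eqref{step} add up to at most
$$\frac{4(4/9)^{n_1}}{1-(4/9)^{2n_1}}<
\begin{cases}0.36&\text{if }n_1=3,\\0.08&\text{if }n_1=5\text{ or }6,\\0.014&\text{if }n_1\ge7.\end{cases}$$
In each case, the sum of this bound and the bound in \eqref{bottom} is less than $1$. By induction, \eqref{step} applies at every level, and $\beta(G)\le\beta(H_l)<1$.
\end{proof}

\begin{theorem}\label{main}
Let $G\le\Sym_n$ be the direct product of a 2--group and a group of odd order, either of which may be trivial. Then for every p.s.d.H.\ matrix $A\in M_n(\C)$,
$$\sum_{g\in G}\prod_{i=1}^n|a_{i,g(i)}|\le\per A.$$
Equality holds if and only if $A$ has a zero row, or the sets $\{i,j\}$ with $i\ne j$ and $a_{ij}\ne0$ are pairwise disjoint and the corresponding transpositions belong to $G$.
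\end{theorem}

\begin{proof}
If some $a_{ii}=0$, then $A$ has a zero row and both sides vanish. Otherwise we may rescale $A$ to a correlation matrix, since this divides both sides by $\prod a_{ii}$.

Let $G_1,\dots,G_h$ be the groups induced by $G$ on its orbits, and $A_1,\dots,A_h$ the corresponding principal submatrices. Each $G_j$ is transitive, and is again the direct product of a 2--group and a group of odd order. If it is a 2--group, then its degree is $2^t$ and, after renumbering the points, $G_j\le P_t$. So Propositions~\ref{two} and~\ref{odd} give $D_{G_j}(A_j)\le\per A_j$, the case of degree $1$ being trivial. Since $G\le G_1\times\dots\times G_h$, we conclude from \eqref{Lieb} that
$$D_G(A)\le\prod_jD_{G_j}(A_j)\le\prod_j\per A_j\le\per A.$$

Suppose that equality holds. Then $A$ is the direct sum of the $A_j$. The constants in the two propositions are less than $1$, so each $\per A_j$ equals $1$ or $U(A_j)$. By the equality case of \eqref{Lieb}, $A$ is a direct sum of blocks of size at most $2$. For such a matrix, $a_g>0$ if $g$ is a product of transpositions $(i\,j)$ with $a_{ij}\ne0$, and $a_g=0$ otherwise. Hence $D_G(A)=\per A$ exactly when $G$ contains all these transpositions.
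\end{proof}

The \emph{Schur power matrix} of $A$ has its rows and columns indexed by $\Sym_n$, and its $(g,h)$ entry is $\prod_ia_{g(i),h(i)}$. Soules's permanent-on-top conjecture asserted that its largest eigenvalue is $\per A$. Shchesnovich [Sh] disproved this for $n=5$.

\begin{corollary}
Let $G\le\Sym_n$ be nilpotent or of odd order, or more generally as in Theorem~\ref{main}. Let $A\in M_n(\C)$ be p.s.d.H. Then Lieb's inequality \eqref{PDC} holds for every character $\chi$ of $G$. Moreover, the principal submatrix of the Schur power matrix indexed by $G$ has no eigenvalue greater than $\per A$.
\end{corollary}

\begin{proof}
A finite nilpotent group is the direct product of its Sylow subgroups, so the Theorem applies. The first assertion follows from $|\chi(g)|\le\chi(1)$. For the second, note that the $(g,h)$ entry equals $a_{hg^{-1}}$, so the absolute values in each row of the submatrix add up to $D_G(A)$.
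\end{proof}

We have not been able to prove \eqref{PDC} for all solvable groups. Since \eqref{abs} fails for $\Sym_3$, a proof would have to use cancellation among the terms $\chi(g)a_g$.

\section*{References}

\noindent
[AGOS] N.\ Anari, L.\ Gurvits, S.\ Oveis Gharan and A.\ Saberi, Simply exponential approximation of the permanent of positive semidefinite matrices, Proc.\ 58th IEEE Symposium on Foundations of Computer Science, 2017.

\bigskip\noindent
[BS] R.\ B.\ Bapat and V.\ S.\ Sunder, An extremal property of the permanent and the determinant, Linear Algebra Appl.\ 76 (1986), 153--163.

\bigskip\noindent
[Br] P.\ Br\"and\'en, Solutions to two problems on permanents, arXiv:1104.3531.

\bigskip\noindent
[DM] J.\ D.\ Dixon and B.\ Mortimer, Permutation Groups, Graduate Texts in Mathematics 163, Springer, 1996.

\bigskip\noindent
[FT] W.\ Feit and J.\ G.\ Thompson, Solvability of groups of odd order, Pacific J.\ Math.\ 13 (1963), 775--1029.

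\bigskip\noindent
[F] P.\ E.\ Frenkel, Remarks on the $\alpha$--permanent, arXiv:0912.1018.

\bigskip\noindent
[GP] R.\ Grone and S.\ Pierce, Permanental inequalities for correlation matrices, SIAM J.\ Matrix Anal.\ Appl.\ 9 (1988), 194--201.

\bigskip\noindent
[Li] Y.\ Li, Lieb's permanental dominance conjecture for ordinary immanants through order fifteen, arXiv:2609.13412.

\bigskip\noindent
[L] E.\ H.\ Lieb, Proofs of some conjectures on permanents, J.\ Math.\ Mech.\ 16 (1966), 127--134.

\bigskip\noindent
[Mi] H.\ Minc, Permanents, Addison-Wesley, 1978.

\bigskip\noindent
[P] T.\ H.\ Pate, Tensor inequalities, $\xi$--functions and inequalities involving immanants, Linear Algebra Appl.\ 295 (1999), 31--59.

\bigskip\noindent
[Sh] V.\ S.\ Shchesnovich, The permanent-on-top conjecture is false, Linear Algebra Appl.\ 490 (2016), 196--201.

\bigskip\noindent
[T] D.\ Tubbenhauer, Positivity in symmetric webs and block permanents, arXiv:2611.22058.

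\bigskip\noindent
[W] I.\ M.\ Wanless, Lieb's permanental dominance conjecture, in: The Physics and Mathematics of Elliott Lieb, EMS Press, 2022; arXiv:2202.01867.

\bigskip\noindent
[Ze] S.\ Zeng, The general subgroup permanental-dominance conjecture in order four, arXiv:2608.21749.

\bigskip\noindent
[Zh] T.\ Zhang, A solution to Chollet's permanent conjecture, arXiv:2612.07595.

\end{document}
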